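\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{SLE Coordinate Changes Through Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Schramm and Wilson showed that SLE$(\kappa;\rho_1,\dots,\rho_m)$ of total weight $\kappa-6$ is M\"obius covariant until the driving function first meets a force point. We continue the process through such collisions, allowing interior force points, weights below $-2$ and side-swapping, and prove covariance on the largest possible time interval. We also show that, for weights outside an explicit finite union of hyperplanes, the continued process is generated by a continuous path, up to and including its terminal time. With one boundary force point no exception is needed. This settles a problem of Miller and Sheffield.
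\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

SLE$(\kappa;\rho_1,\dots,\rho_m)$ is a Loewner evolution whose driving function $W_t$ is a Brownian motion of speed $\kappa$, pushed by force points $V^1_t,\dots,V^m_t$ with weights $\rho_1,\dots,\rho_m$. Schramm and Wilson \cite[Theorem~3]{SW} proved that if the weights add up to $\kappa-6$, then a M\"obius map takes the radial or chordal process to a time change of the radial or chordal process with the same weights. Their statement concerns hulls, and it ends no later than the first collision of $W_t$ with a force point. The aim of this paper is to go past all the collisions, and to obtain paths as well as hulls.

Two ways of passing a collision are known. Miller and Sheffield \cite{IG1} allow many boundary force points, each staying on its own side of $W_t$. They prove that the process is a continuous path up to the \emph{continuation threshold}, when $W_t$ meets points of total weight at most $-2$. Interior force points may be included until one of them is swallowed \cite[\S2.1]{IG4}. Sheffield \cite{She} allows one boundary force point of any weight $\rho>-2-\kappa/2$, which may change sides at each collision. He proves M\"obius invariance in this setting for $\rho=\kappa-6$.

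In Section~\ref{s.def} we combine the two constructions. Force points which collide with $W_t$ together, whether interior or not, are merged, and the process goes on whenever Sheffield's process exists for the merged weight. Theorem~\ref{t.coord} says that the coordinate change then holds, for arbitrary weights, until the process ends or the two targets are separated.

The harder question is whether these evolutions are paths. This was not fully known even for one force point. Continuity was proved in \cite{IG1,cones,MSW}, by couplings with the Gaussian free field, when there is no side-swapping, when $\kappa>4$ and $\rho\ne-2$, and in the loop-forming regime. The side-swapping case with
\[
\kappa\le4,\qquad \max(-2-\kappa/2,\ \kappa/2-4)<\rho<\kappa/2-2,\qquad\rho\ne-2,
\]
is posed as an open problem in a footnote in the introduction of \cite{cones}. Theorem~\ref{t.path} gives continuity for all $\kappa>0$ and any number of force points, apart from certain resonant weights, which we have not been able to treat in general (Remark~\ref{r.open}). Corollary~\ref{c.one} covers one boundary force point completely.

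The proof uses only It\^o calculus and distortion estimates. From Yuan \cite{Yuan} we take the idea of running the forward flow from a grid of points. We apply it to pairs of points, in order to bound the Euclidean length of hyperbolic geodesics. The argument includes SLE$(8)$, whose continuity was proved in \cite{LSW} using the uniform spanning tree, and again in \cite{AM}.

\section{SLE$(\kappa;\rho)$ through collisions}\label{s.def}

Fix $\kappa>0$ and $X\in\{\H,\D\}$, with target $o_\H=\infty$ or $o_\D=0$. In the disk we write points as $e^{iv}$ and use the coordinate $v$, modulo $2\pi$. Set $\Psi_\H(v)=2/v$ and $\Psi_\D(v)=\cot(v/2)$. Loewner's equation is $\partial_tg_t=\Psi_X(g_t-W_t)$, its hulls are denoted by $K_t$, and the system of \cite{SW} reads
\begin{equation}\label{e.sde}
dW_t=\sqrt\kappa\,dB_t+\sum_j\frac{\rho_j}2\Re\Psi_X(W_t-V^j_t)\,dt,\qquad dV^j_t=\Psi_X(V^j_t-W_t)\,dt .
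\end{equation}
A force point at $o_X$ neither moves nor exerts a force. We always require that $W$ and the $V^j$ be continuous, that the first equation hold away from collisions, and that the second hold whenever $V^j_t\neq W_t$. An \emph{It\^o process} is one of the form $a_0+\int a_1\,dB+\int a_2\,dt$. The letters $C,c_0,c_1,\dots$ denote positive constants, and $C$ may change from line to line.

The \emph{weight} of a set $S$ of force points is $\rho_S=\sum_{j\in S}\rho_j$, with $\rho_\emptyset=0$. A \emph{rule} assigns to each nonempty $S$ two numbers, $\beta_S\in[-1,1]$ and $\mu_S\in\R$. We call $S$ \emph{admissible} if $\rho_S>-2-\kappa/2$, and $\beta_S=0$ in case $\rho_S=-2$. For such $S$, dropping the subscript, put
\[
\delta=1+\frac{2(\rho+2)}\kappa>0,\qquad h(x)=(\sgn x-\beta)|x|^{2-\delta},
\]
\[
c(x)=\begin{cases}2x/(\rho+2),&\rho\ne-2,\\ (4/\kappa)\,x\log|x|+\mu|x|,&\rho=-2.\end{cases}
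\]
Note that $h(x)=x$ when $\rho=-2$. Force points which coincide are kept together from then on, and form a \emph{cluster}.

\begin{definition}\label{d.refl}
Let $S$ be an admissible cluster at the boundary point $V_t$, and suppose that the other force points stay away from $W_t$. Put $\Delta=V-W$ and $U=V-c(\Delta)$. The cluster \textbf{obeys the rule} if:
\begin{enumerate}
\item $\{t:\Delta_t=0\}$ has Lebesgue measure zero;
\item $\Delta^2$ and $U$ are It\^o processes;
\item when $\delta<2$, $h(\Delta)$ is an It\^o process.
\end{enumerate}
When $\delta\ge2$, $\Delta$ can vanish only initially. If it does, we require that it leave $0$ upwards with probability $(1+\beta)/2$, independently of the past.
\end{definition}

Consider first the \emph{model case}, in which $X=\H$ and there are no other force points. Away from collisions,
\begin{equation}\label{e.model}
dV=\frac2\Delta\,dt,\qquad d\Delta=\frac{\rho+2}\Delta\,dt-\sqrt\kappa\,dB .
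\end{equation}
By (1), this determines the coefficients in (2) and (3):
\[
d\Delta^2=\kappa\delta\,dt-2\sqrt\kappa\,\Delta\,dB,\quad dU=\sqrt\kappa\,c'(\Delta)\,dB,\quad dh(\Delta)=-\sqrt\kappa\,h'(\Delta)\,dB .
\]
So $|\Delta|/\sqrt\kappa$ is a Bessel process of dimension $\delta$. Suppose $\delta<2$. If $|\beta|<1$, then (1) and the last equation identify $h(\Delta)$ as a specific time change of Brownian motion. If $\beta=\pm1$, then $h(\Delta)$ is a local martingale of one sign, and stays at $0$ once it is there. In either case the excursions of $\Delta$ have independent signs of mean $\beta$. Moreover $\Delta$ determines $B$, and then $U$. Conversely, starting from such a skew Bessel process, the displayed equations define a solution. Thus the model case has a solution, unique in law.

This solution is the process of \cite[\S3]{She}: $V$ is the principal value of $\int2\,dt/\Delta$, plus a multiple of local time if $\rho=-2$. As explained there, an inadmissible force point has no such scale-invariant continuation.

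\begin{definition}\label{d.sle}
Fix $w_0\in\partial X\setminus\{\infty\}$, force points in $\overline X$, real weights, and a rule. Let $d_t$ be the distance from $W_t$ to the force points other than the nearest admissible boundary cluster. A \textbf{stage} consists in running \eqref{e.sde}, with clusters obeying the rule, until $T=\lim_n\inf\{t:d_t\le1/n\}$. If $T<\infty$, if $(W,V^1,\dots,V^m)$ has a limit at $T$, and if the force points at $W_T$ form an admissible set, we start a new stage from that limit. Otherwise we stop, and call $\zeta=T$ the \textbf{lifetime}. The result is the \textbf{continued $X$-SLE$(\kappa;\rho_1,\dots,\rho_m)$}.
\end{definition}

Each restart merges clusters or brings an interior point to the boundary, so there are finitely many stages. A stage exists and is unique in law by the localization used in \cite[\S2.2]{IG1}, as follows. While $d_t>1/n$, single out the nearest admissible boundary cluster (if there is none, \eqref{e.sde} is nonsingular). Run until another force point comes within $1/(2n)$ of $W$, counting translates by $2\pi$ as other points when $X=\D$. During this piece both drifts in \eqref{e.model} acquire bounded extra terms. Girsanov's theorem removes the one in $d\Delta$, and subtracting an integral from $V$ and $W$ removes the one in $dV$. These operations are reversible and respect Definition~\ref{d.refl}, so the piece reduces to the model case. Then single out the new nearest cluster and repeat. By Lemma~\ref{l.tight} below, applied to the model case, each new piece has conditional probability bounded below of lasting a fixed time or being the last. So the pieces do not accumulate. Uniqueness gives the strong Markov property.

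The next lemma lets us calculate across collisions, although $W$ need not be a semimartingale. In the setting of Definition~\ref{d.refl}, write $O_a$ for a quantity $r(t,V_t,\Delta_t)$, where $r(t,v,x)$ is adapted, is $C^1$ in $t$ and smooth in $(v,x)$ for $x\ne0$, and satisfies, locally in time and for small $x\neq0$,
\[
|r|+|\partial_tr|+|\partial_vr|+|x\,\partial_xr|+|x^2\partial_x^2r|\le C|x|^a .
\]
For $a>0$ we set $r=0$ at $x=0$. Clearly $O_aO_b=O_{a+b}$. Fix $0<\epsilon<\min(\delta,1)/2$, and note that $c(\Delta)=O_{1-\epsilon}$.

\begin{lemma}\label{l.ito}
\textup{(a)} If $a>\max(2-\delta,0)$, then $O_a$ is an It\^o process.

\textup{(b)} Let $f_t(v)$ be adapted and smooth in $v$, with each $v$-derivative $C^1$ in $t$. Then $2f_t(W_t)+\rho f_t(V_t)$ is an It\^o process.
\end{lemma}

\begin{proof}
Let $k$ be smooth, equal to $0$ near $0$ and to $1$ outside $[-1,1]$. Then $k(n\Delta)\,r(t,V,\Delta)$ is an It\^o process, since it vanishes near collisions. Its diffusion coefficient and drift are bounded by $C|\Delta|^{a-1}$ and $C|\Delta|^{a-2}$, uniformly in $n$, and they converge when $\Delta\ne0$. The Bessel transition density shows that $\int|\Delta|^{a-2}dt$ is finite on bounded intervals. Dominated convergence gives (a).

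For (b), expand about $U$:
\[
2f_t(W)+\rho f_t(V)=(2+\rho)f_t(U)+f_t'(U)\bigl[(2+\rho)c(\Delta)-2\Delta\bigr]+O_{2-2\epsilon}.
\]
The bracket is $0$ if $\rho\ne-2$, and is $-2h(\Delta)$ if $\rho=-2$.
\end{proof}

Consequently, the differential of $2f_t(W_t)+\sum_j\rho_jf_t(V^j_t)$ may be computed from \eqref{e.sde} as if there were no collisions. If the resulting coefficients are locally bounded, the formula passes through the ends of stages by continuity.

\begin{lemma}\label{l.tight}
Disregard force points at $o_X$. Suppose that no set of force points has weight $-2$, or that there is just one force point and it is on the boundary. For each $r\in(0,1]$ there is $\eps>0$ such that, from every starting position,
\[
\mathbf P\bigl[\,|W_t-W_0|\ge r\text{ for some }t<\eps\wedge\zeta\,\bigr]\le1/2 .
\]
When $X=\H$ one may take $\eps=\eps_0r^2$, for all $r>0$. A.s., if $\zeta<\infty$, then $W$ and the $V^j$ have limits at $\zeta$.
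\end{lemma}

\begin{proof}
Suppose first that $c_0=\min_S|2+\rho_S|>0$. Let $x^j=\Re V^j$ and $\nu_t(f)=2f(W_t)+\sum_j\rho_jf(x^j_t)$, where $f$ is smooth (and periodic if $X=\D$). Then
\begin{multline*}
d\nu_t(f)=2\sqrt\kappa f'(W)\,dB+\kappa f''(W)\,dt\\
+\sum_j\rho_j\bigl(f'(x^j)-f'(W)\bigr)\Re\Psi_X(V^j-W)\,dt,
\end{multline*}
and the drift is at most $C\|f''\|_\infty$ in absolute value. Choose an open interval $I\subset(W_0,W_0+r)$ of length $r/(m+1)$ containing no $x^j_0$. Take evenly nested concentric intervals $I_0\subset\dots\subset I_{m+1}=I$. For $0\le k\le m$ let $f_k$ be a bump function equal to $1$ on $I_k$ and supported in $I_{k+1}$. Then $\nu_0(f_k)=0$. When $W$ reaches the center of $I$, some $I_{k+1}\setminus I_k$ contains no $x^j_t$, and so $|\nu_t(f_k)|\ge c_0$. By Doob's inequality, this happens before time $\eps$ with probability at most $C(r)\eps$. The same applies to the left of $W_0$.

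For one boundary point of weight $-2$, $\Delta$ is a Brownian motion of speed $\kappa$. Let $\tilde c$ agree with $c$ near $0$, be smooth elsewhere, and be compactly supported (periodic if $X=\D$). Then $V-\tilde c(\Delta)$ has bounded drift. Since $\tilde c'\in L^2$, its expected quadratic variation at time $\eps$ is at most $C\sqrt\eps$. The bound follows again.

In $\H$ the definitions are scale-invariant, which gives $\eps=\eps_0r^2$. By the conditional Borel--Cantelli lemma, $W$ makes only finitely many moves of size $r$ in finite time, so it converges at a finite $\zeta$. Each $V^j$ has bounded speed away from $W$, so it converges too.
\end{proof}

\section{M\"obius coordinate changes}

As in \cite{SW}, the total weight can always be made $\kappa-6$ by adding a force point at the target.

\begin{theorem}\label{t.coord}
Let $X,Y\in\{\H,\D\}$, and let $\psi$ be a M\"obius map of $X$ onto $Y$ with $\psi(w_0)\ne\infty$. Suppose that $\sum_j\rho_j=\kappa-6$, and fix any rule. Let $K_t$ be the continued $X$-SLE$(\kappa;\rho_1,\dots,\rho_m)$ started from $(w_0,V^1,\dots,V^m)$, with lifetime $\zeta$. Let $\hat K_s$ be the continued $Y$-SLE$(\kappa;\rho_1,\dots,\rho_m)$ started from the images of these points, with lifetime $\hat\zeta$. Let $\sigma$ be the time at which $K$ swallows $\psi^{-1}(o_Y)$, and $\hat\sigma$ the time at which $\hat K$ swallows $\psi(o_X)$. Then
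\[
\bigl(\psi(K_t):t<\zeta\wedge\sigma\bigr),
\]
parametrized by capacity in $Y$, has the same law as $\bigl(\hat K_s:s<\hat\zeta\wedge\hat\sigma\bigr)$. The driving functions and force points correspond as well.
\end{theorem}

The interval cannot be enlarged, since $\psi(K_t)$ contains the target $o_Y$ from time $\sigma$ on.

\begin{proof}
For $t<\zeta\wedge\sigma$, let $\phi_t:X\to Y$ be the M\"obius map for which $\phi_t\circ g_t\circ\psi^{-1}$ is normalized at $o_Y$. Put $\hat W=\phi_t(W_t)$ and $\hat V^j=\phi_t(V^j_t)$. For any continuous driving function, these normalized maps solve Loewner's equation in $Y$, driven by $\hat W$, in the time $ds=\phi_t'(W_t)^2dt$; see \cite[\S3]{SW}. Hence
\[
\partial_t\phi_t(w)=\phi_t'(W_t)^2\,\Psi_Y\bigl(\phi_t(w)-\hat W\bigr)-\phi_t'(w)\Psi_X(w-W_t),
\]
which equals $-3\phi_t''(W_t)$ at $w=W_t$. Also, every M\"obius map satisfies
\[
\phi'(w)\,\Psi_Y\bigl(\phi(w)-\phi(v)\bigr)=\Psi_X(w-v)+\phi''(w)/\phi'(w).
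\]
Away from collisions, since $\sum_j\rho_j=\kappa-6$, we get
\begin{align*}
d\hat W&=\phi_t'(W)\,dW+\frac{\kappa-6}2\phi_t''(W)\,dt\\
&=\sqrt\kappa\,d\hat B_s+\sum_j\frac{\rho_j}2\Re\Psi_Y(\hat W-\hat V^j)\,ds,
\end{align*}
where $d\hat B_s=\phi_t'(W_t)\,dB_t$ defines a Brownian motion in the time $s$. So far this is the calculation of \cite{SW}.

We now check that the image of a cluster obeys the rule. The time change preserves null sets and It\^o processes, and near a collision $\hat\Delta=\hat V-\hat W$ has the sign of $\Delta$. Put $A=\phi_t'(U)$, which is a positive It\^o process there. Taylor's formula gives $\hat\Delta=A\Delta\,(1+O_{1-\epsilon})$, and therefore
\begin{align*}
\hat\Delta^2&=O_2,\\
h(\hat\Delta)&=A^{2-\delta}h(\Delta)+O_{3-\delta-\epsilon}\qquad(\delta<2),\\
\hat V-c(\hat\Delta)&=\phi_t(U)+\bigl[A\,c(\Delta)-c(A\Delta)\bigr]+O_{2-2\epsilon}.
\end{align*}
The bracket vanishes if $\rho\neq-2$, and equals $-(4/\kappa)(A\log A)\,h(\Delta)$ if $\rho=-2$. By Lemma~\ref{l.ito}(a), all three are It\^o processes.

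It remains to match the time intervals. Consider the space of pairs $(\phi,w)$, where $\phi:X\to Y$ is M\"obius, $w\in\partial X$, and $w,\phi(w)\ne\infty$. Exhaust it by compact sets $\mathcal K_n$. Let $T_n$ be the minimum of $\zeta$ and the first time that $t\ge n$, or $s(t)\ge n$, or $(\phi_t,W_t)$ leaves $\mathcal K_n$. Before $T_n$, the image $\phi_t^{-1}(o_Y)$ of the other target stays away from $W_t$. It follows that $T_n\uparrow\zeta\wedge\sigma$.

Also, before $T_n$ the map $t\mapsto\phi_t$ is Lipschitz, and $ds/dt$ is bounded above and below. So stages end simultaneously in the two coordinate systems, limits exist simultaneously, and the same sets are merged. By uniqueness, the image process up to $s(T_n)$ is a continued $Y$-SLE up to the time $\hat T_n$ defined by the same conditions. These conditions are symmetric in $X$ and $Y$, so $\hat T_n\uparrow\hat\zeta\wedge\hat\sigma$.
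\end{proof}

For the rest of the paper we disregard force points at the target. Call a configuration \emph{critical} if some set of force points has weight $\kappa/2-4$. Call it \emph{resonant} if either
\begin{itemize}
\item some set of force points has weight $-2$; or
\item it is critical, it has an interior force point, and some set has weight $\kappa-4$.
\end{itemize}
The empty set is allowed here, so that $\kappa=8$ is always critical.

\begin{theorem}\label{t.path}
Consider a continued $X$-SLE$(\kappa;\rho_1,\dots,\rho_m)$ with any rule. Suppose that the configuration is not resonant, or that it consists of one boundary force point with $(\kappa,\rho)\ne(4,-2)$. Then a.s.\ the hulls are generated by a continuous path $\gamma$. If $\zeta<\infty$, then $\gamma$ extends continuously to $\zeta$, and the force points at $W_\zeta$ form an inadmissible set. If $\zeta=\infty$ and $X=\H$, then $\gamma(t)\to\infty$.
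\end{theorem}

Thus a nonresonant process can end only by meeting force points of total weight at most $-2-\kappa/2$, and for such a process Theorem~\ref{t.coord} is an identity between laws of paths.

\begin{corollary}\label{c.one}
For every $\kappa>0$, chordal SLE$(\kappa;\rho)$ with one boundary force point is a.s.\ generated by a continuous path. This holds for all $\rho>-2-\kappa/2$ with $\rho\ne-2$ and all $\beta\in[-1,1]$, and for $\rho=-2$, $\beta=0$ and all $\mu\in\R$.
\end{corollary}

Indeed, the one case left out by Theorem~\ref{t.path}, $(\kappa,\rho)=(4,-2)$, is the exploration of CLE$_4$, which was shown to be a continuous path in \cite[\S5]{MSW}. The next two sections prove Theorem~\ref{t.path}.

\section{A martingale estimate for geodesics}

Let $X=\H$. To have a bounded picture, fix a M\"obius map $\chi:\D\to\H$. Put $D_t=\chi^{-1}(\H\setminus K_t)$ and $G_t=g_t\circ\chi:D_t\to\H$, and define
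\[
\Upsilon_t(w)=\Im w\,\bigl|(G_t^{-1})'(w)\bigr|\le\tfrac12,\qquad\Gamma_t(y)=G_t^{-1}(W_t+iy).
\]
So $\Gamma_t$ is the hyperbolic geodesic from the tip to the target, and the preimage of a vertical segment has Euclidean length $\int\Upsilon_t(x+iy)\,dy/y$. We will use Koebe's estimates in the following form. If $w$ moves a bounded hyperbolic distance, then $\Upsilon_t(w)$ changes by a bounded factor and $G_t^{-1}(w)$ moves by at most $C\Upsilon_t(w)$. For $a\le1$, the preimage of the disk of radius $a\Im w$ about $w$ contains the disk of radius $a\Upsilon_t(w)/4$ about $G_t^{-1}(w)$.

Set $\alpha=\kappa/2-2$. For $z\in D_t$ with $\chi(z)$ not a force point, put $Z_t=G_t(z)-W_t$ and
\[
F_t(z)=2\log Z_t+\sum_j\frac{\rho_j}2\log\Bigl[\bigl(G_t(z)-V^j_t\bigr)\bigl(G_t(z)-\overline{V^j_t}\bigr)\Bigr]-\alpha\log G_t'(z),
\]
with branches continuous in $t$. Write $J=\sum_j\rho_j\Re\bigl(1/(W-V^j)\bigr)$. Away from collisions, the three terms of $F$ have drifts $(4-\kappa)/Z^2-2J/Z$, \ $2J/Z$ and $2\alpha/Z^2$. These cancel, so by Lemma~\ref{l.ito},
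\begin{equation}\label{e.F}
dF_t(z)=-2\sqrt\kappa\,dB_t/Z_t
\end{equation}
as long as $t<\zeta$ and $z\in D_t$. This local martingale is familiar. Up to constants, its imaginary part is the one behind the free field coupling \cite{IG1}, and its real part is the derivative of the logarithm of the martingale in \cite[\S5]{SW} with respect to the weight of an extra force point.

For $x\in\R$ and $y>0$, define the \emph{charge}
\[
q_t(x,y)=2\cdot1_{\{|W_t-x|\le y\}}+\sum_j\rho_j1_{\{|V^j_t-x|\le y\}}-\alpha .
\]

\begin{lemma}\label{l.length}
A.s.\ there is $C<\infty$ such that for all $t<\zeta$, $x\in\R$ and $\eps>0$,
\[
\int_0^\infty\Upsilon_t(x+iy)\,1_{\{q_t(x,y)\ne0,\ \Upsilon_t(x+iy)\le\eps\}}\,\frac{dy}y\le C\sqrt\eps .
\]
\end{lemma}

\begin{proof}
For two points $z,z'$, let $N_t=\Re\bigl(F_t(z)-F_t(z')\bigr)$, and let $\ell_t$ be their hyperbolic distance in $D_t$. Write $Z'=G_t(z')-W_t$. Loewner's equation gives
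\[
\partial_t\log\cosh^2(\ell_t/2)=\partial_t\log\frac{|Z-\overline{Z'}|^2}{4\,\Im Z\,\Im Z'}=2\Bigl|\frac1Z-\frac1{Z'}\Bigr|^2 .
\]
Comparing with \eqref{e.F}, we get $\langle N\rangle_t\le2\kappa\ell_t$. Let $q_0>0$ be a lower bound for the finitely many possible nonzero values of $|q_t|$. By the exponential martingale inequality,
\[
\mathbf P\bigl[\,|N_t-N_0|\ge q_0\ell_t/2+L\text{ for some }t\,\bigr]\le2e^{-q_0L/(2\kappa)}.
\]

Let $\Lambda_n$ consist of the points of $2^{-n}\mathbb Z^2\cap\D$ at distance at least $2^{-n}$ from $\partial\D$ and from each $\chi^{-1}(V^j_0)$. These sets increase with $n$. There are at most $C16^n$ pairs in $\Lambda_n$, and each has $|N_0|\le Cn$. Take $L$ to be a large multiple of $n$. By Borel--Cantelli, there is a random $C$ such that
\begin{equation}\label{e.N}
|N_t|\le q_0\ell_t/2+Cn\qquad\text{for all }n\ge1,\ t<\zeta,\ z,z'\in\Lambda_n\cap D_t .
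\end{equation}

Now let $w=x+iy$ satisfy $\Upsilon_t(w)\ge2^{-n}$. Within distance $y/2$ of $w$ there is a disk of radius $c_1y$ at distance at least $c_1y$ from every $V^j_t$, where $c_1=c_1(m)$. By Koebe's estimates it contains $G_t(z)$ for some $z\in\Lambda_{n+n_0}$, where $n_0=n_0(m)$. For this $z$ we have $\log|G_t'(z)|=\log y+O(n)$, and so
\begin{multline*}
\Re F_t(z)=2\log\max(y,|W_t-x|)\\
+\sum_j\rho_j\log\max(y,|V^j_t-x|)-\alpha\log y+O(n).
\end{multline*}
The derivative of the main term with respect to $\log y$ is $q_t(x,y)$.

Suppose that the charge is constant and nonzero on $(y,y')$, and that $\Upsilon_t\ge2^{-n}$ at both $x+iy$ and $x+iy'$. Then \eqref{e.N} gives
\[
q_0\log(y'/y)\le(q_0/2)\log(y'/y)+Cn .
\]
The charge has at most $m+2$ intervals of constancy. Hence the set of $y$ with $q_t(x,y)\ne0$ and $\Upsilon_t(x+iy)\ge2^{-n}$ has $dy/y$-measure at most $Cn$. The integral in the lemma is therefore at most $C\sum_{2^{-n}\le\eps}n2^{-n}\le C\sqrt\eps$.
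\end{proof}

\section{Continuity of the path}

Assume the hypotheses of Theorem~\ref{t.path}, and until the last step let $X=\H$. By Lemma~\ref{l.tight}, $W$ is uniformly continuous on $[0,T\wedge\zeta)$ for every finite $T$.

For $u<t$, let $R(u,t)$ be the radius, measured from $W_u$, of the hull of $g_{u,t}=g_t\circ g_u^{-1}$. We use the standard estimates
\begin{equation}\label{e.R}
R(u,t)\asymp\sqrt{t-u}+\max_{v\in[u,t]}|W_v-W_u|,\qquad|g_{u,t}(w)-w|\le3R(u,t);
\end{equation}
see \cite[Lemma~2.1]{LSW} and \cite[\S3.4]{Law}.

Fix $z\in\D$ with $\chi(z)$ not a force point, and let $\tau=\sup\{t<\zeta:z\in D_t\}$. Write $y_t=\Im Z_t$, $\theta_t=\arg Z_t$ and $\Upsilon_t[z]=\Upsilon_t(G_t(z))$. Then
\begin{equation}\label{e.ode}
\partial_t\log\Upsilon_t[z]=-\frac{4y_t^2}{|Z_t|^4},\qquad\partial_t\arg G_t'(z)=\frac{2\sin2\theta_t}{|Z_t|^2},\qquad-4\le\partial_ty_t^2<0 .
\end{equation}
The radial coordinates with target $z$ are given by
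\[
\phi_t(w)=\lambda_t\frac{w-G_t(z)}{w-\overline{G_t(z)}},\qquad\lambda_t=\frac{i\,|G_t'(z)|}{G_t'(z)} .
\]
In these coordinates the time is $\log(\Upsilon_0[z]/\Upsilon_t[z])$, the driving point is $\phi_t(W_t)=\lambda_te^{2i\theta_t}$, and $\phi_t(\infty)=\lambda_t$. Call $z$ \emph{trapped} if $\Upsilon_t[z]$ is bounded away from $0$ on $[0,\tau)$, and either $\tau=\infty$ or $y_t\to0$ as $t\uparrow\tau$.

\begin{lemma}\label{l.trap}
A.s., if $z$ is trapped, then $\sin\theta_t\to0$ as $t\uparrow\tau$. In the critical case, $\lambda_t$ also converges.
\end{lemma}

\begin{proof}
We may take $\eps_0\le1/8$ in Lemma~\ref{l.tight}. Let $u<\tau$ be a stopping time with $\sin\theta_u\ge c_2$, and put $r=y_u$. On $[u,u+\eps_0r^2]$ we have $y_t\ge r/\sqrt2$, and $G_t(z)$ moves by at most $r$. If $z$ is trapped, this interval therefore ends before $\tau$. With conditional probability at least $1/2$, $W$ moves by at most $r$ on the part of the interval before $\zeta$. If this happens and $z$ is trapped, then by \eqref{e.ode} $\log\Upsilon_t[z]$ drops by at least a positive amount depending only on $c_2$ and $\eps_0$. By the conditional Borel--Cantelli lemma, a trapped point admits only finitely many successive such intervals. This proves the first claim.

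Suppose now that the configuration is critical. Our hypotheses then force $\kappa\ne4$, so $\alpha\ne0$. Assume first that all force points are on the boundary. By \eqref{e.F} and \eqref{e.ode}, $\Im F_t(z)$ has quadratic variation $\kappa\log(\Upsilon_0[z]/\Upsilon_t[z])$, so it converges when $z$ is trapped. All its terms other than $\alpha\arg G_t'(z)$ are bounded, so $\arg G_t'(z)$ is bounded. Since $\theta_t$ tends to $0$ or to $\pi$, \eqref{e.ode} shows that $\arg G_t'(z)$ is eventually monotone. Hence it converges.

If there is an interior force point, then no set has weight $-2$ or $\kappa-4$. Add a force point at $\infty$ to make the total weight $\kappa-6$. Then there is still no set of weight $-2$. By Theorem~\ref{t.coord}, in the coordinates $\phi_t$ we see the initial part of a continued radial SLE, and this part has finite duration if $z$ is trapped. By Lemma~\ref{l.tight} its driving point $\lambda_te^{2i\theta_t}$ converges, and so does $\lambda_t$.
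\end{proof}

From here on the argument is deterministic. We assume the conclusions of Lemma~\ref{l.length}, and of Lemma~\ref{l.trap} for all $z$ in a countable dense set $Q\subset\D$.

For $p\in D_u$, define the projection of $p$ onto $\Gamma_u$ by
\[
\Pi_u(p)=\Gamma_u\bigl(|G_u(p)-W_u|\bigr).
\]
Let $I_u(p)$ be the vertical segment from $G_u(p)$ up to height $|G_u(p)-W_u|$. Call a sequence of triples $(u_k,t_k,y_k)$, with $u_k\le t_k<\zeta$ and $y_k>0$, \emph{degenerate} if either
\begin{itemize}
\item $t_k$ is bounded, $t_k-u_k\to0$ and $y_k\to0$; or
\item $u_k\to\infty$.
\end{itemize}
For such a sequence we write $p_k=\Gamma_{t_k}(y_k)$. In the first case, \eqref{e.R} shows that $|G_v(p_k)-W_v|\to0$, uniformly in $v\in[u_k,t_k]$.

\begin{lemma}\label{l.thin}
Along every degenerate sequence:

\textup{(a)} $\Upsilon_{t_k}(W_{t_k}+iy_k)\to0$;

\textup{(b)} in the critical case, $\Upsilon_{u_k}\to0$ uniformly on $I_{u_k}(p_k)$.
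\end{lemma}

\begin{proof}
For (a) we may take $u_k=t_k$, so that $I_{u_k}(p_k)$ is the single point $W_{t_k}+iy_k$. In either part, suppose that along a subsequence there are $w_k\in I_{u_k}(p_k)$ with $\Upsilon_{u_k}(w_k)\ge\eps$. We may assume that $G_{u_k}^{-1}(w_k)$ converges. By Koebe's estimates there is $z\in Q$ such that for large $k$,
\begin{equation}\label{e.near}
z\in D_{u_k},\qquad|G_{u_k}(z)-w_k|\le\Im w_k/10,\qquad\Upsilon_{u_k}[z]\ge\eps/C .
\end{equation}
Either $u_k\to\infty$ or $\Im w_k\to0$. So $z$ is trapped, and $u_k\to\tau$. In case (a), \eqref{e.near} keeps $\sin\theta_{u_k}$ away from $0$, contrary to Lemma~\ref{l.trap}.

In case (b), Lemma~\ref{l.trap} says that $\phi_v(W_v)$ and $\phi_v(\infty)$ tend to the same point $\lambda\in\partial\D$ as $v\uparrow\tau$. The point $P_v=\phi_v(G_v(p_k))$ follows the radial Loewner flow. Since $G_{u_k}(p_k)$ lies directly below $w_k$, \eqref{e.near} gives
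\[
|P_{u_k}-\lambda_{u_k}|=\frac{2\,\Im G_{u_k}(z)}{\bigl|G_{u_k}(p_k)-\overline{G_{u_k}(z)}\bigr|}\ge\frac34 .
\]
The radial time remaining after $u_k$ tends to $0$, and the driving point stays close to $\lambda$. So for large $k$ and $u_k\le v\le t_k$, $v<\tau$, we have $|P_v-\lambda|\ge1/2$, and $1-|P_v|$ changes by at most a bounded factor.

If $t_k<\tau$, this is impossible, because $P_{t_k}$ lies on the geodesic joining $\phi_{t_k}(W_{t_k})$ to $\phi_{t_k}(\infty)$, all of which is close to $\lambda$. If $t_k\ge\tau$, then as $v\uparrow\tau$ we have $\Im G_v(z)\to0$, while $\Im G_v(p_k)\ge y_k$. So the hyperbolic distance between these two points diverges and $|P_v|\to1$, which is again impossible.
\end{proof}

Two more lemmas are needed in the critical case, where the charge may vanish along $\Gamma_t$. The first says that the tip cannot quickly travel far into a dead end. It plays the role of the bound on unforced crossings in \cite{KS}.

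\begin{lemma}\label{l.proj}
In the critical case, $|p_k-\Pi_{u_k}(p_k)|\to0$ along every degenerate sequence.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$. If $t_k$ is bounded by $T$, use Lemma~\ref{l.thin}(a) to choose $y_*$ such that $\Upsilon_v(W_v+iy)\le\eps$ for all $y\le y_*$ and $v\le T$, $v<\zeta$. Put $e_k=\Gamma_{t_k}(y_*)$. If $u_k\to\infty$, put $y_*=\infty$ and $e_k=\Gamma_v(\infty)=\chi^{-1}(\infty)$. For large $k$ the following hold for all $v\in[u_k,t_k]$:
\begin{gather*}
|G_v(p_k)-W_v|<y_*,\qquad|\Gamma_v(y_*)-e_k|\le\eps,\\
\Upsilon_v(W_v+iy)\le\eps\ \text{ for }y<y_*,\qquad\Upsilon_v\le\eps\ \text{ on }I_v(p_k).
\end{gather*}
The last follows from Lemma~\ref{l.thin}(b), since replacing $u_k$ by any $v_k\in[u_k,t_k]$ leaves the sequence degenerate.

Fix such $k$ and $v$, and let $x=\Re G_v(p_k)$. Split the vertical segment from $G_v(p_k)$ to height $y_*$ into its lower part $I_v(p_k)$ and the remaining upper part. On the upper part, $x+iy$ is within hyperbolic distance $1$ of $W_v+iy$. Thus $\Upsilon_v\le C\eps$ on both parts, and the preimages of the ends of the upper part are within $C\eps$ of $\Pi_v(p_k)$ and of $e_k$.

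On the lower part we have $y<|W_v-x|$, except on a piece of hyperbolic length at most $\log\sqrt2$. Outside that piece the charge has the form $\rho_S-\alpha$. On the upper part it has the form $2+\rho_{S'}-\alpha$, where $S'\supset S$. If both vanished, then $\rho_{S'\setminus S}=-2$ and $\rho_S=\alpha$. This is excluded in the nonresonant case, and for one force point it would mean $(\kappa,\rho)=(4,-2)$.

So on one of the two parts the charge does not vanish, the short piece aside. By Lemma~\ref{l.length}, the preimage of that part has length at most $C\sqrt\eps$. Therefore $\Pi_v(p_k)$ is within $C\sqrt\eps$ of $p_k$ or of $e_k$. The continuous curve $v\mapsto\Pi_v(p_k)$, $v\in[u_k,t_k]$, is thus covered by two disks of radius $C\sqrt\eps$, and has diameter at most $4C\sqrt\eps$. It ends at $\Pi_{t_k}(p_k)=p_k$.
\end{proof}

\begin{lemma}\label{l.record}
Let $u<t<\zeta$ and $R=R(u,t)$. There is $v\in(u,t]$ such that $R(u,v)=R$ and $|G_u(\Gamma_v(y))-W_u|\ge R/C$ for all $y>0$, where $C$ is an absolute constant.
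\end{lemma}

\begin{proof}
Choose a point of the closed hull of $g_{u,t}$ at distance $R$ from $W_u$, and let $v$ be the time at which it is swallowed. Let $E=\{w\in\H:|w-W_u|>R\}$. Points of $E$ near the chosen point come arbitrarily close to the driving function just before time $v$. By \eqref{e.R}, they are still close at time $v$. So $g_{u,v}(E)$ is a connected open set which contains a neighborhood of $\infty$ in $\H$ and has $W_v$ in its closure.

Take a curve in $g_{u,v}(E)$ from $\infty$ to a point near $W_v$, and join it to $W_v$ by a short segment. It separates $W_v+iy$ from one of the two real half-lines ending at $W_v$. Brownian motion from $W_v+iy$ therefore hits it before $\R$ with probability at least $1/2$. Letting the segment shrink, we get the same bound for hitting $g_{u,v}(E)$. By conformal invariance, Brownian motion from $w=G_u(\Gamma_v(y))$ hits $E$ before $\R$ with probability at least $1/2$. But this probability is at most $C|w-W_u|/R$.
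\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.path}]
The claim about the force points at $W_\zeta$ follows from Lemma~\ref{l.tight} and Definition~\ref{d.sle}. For $X=\H$ we show that, for every finite $T$,
\begin{gather}
\lim_{y\downarrow0}\ \sup_{t<T\wedge\zeta}\operatorname{diam}\Gamma_t\bigl((0,y]\bigr)=0,\label{e.unif}\\
\lim_{t\to\infty}\ \sup_{y>0}\bigl|\Gamma_t(y)-\chi^{-1}(\infty)\bigr|=0\quad\text{if }\zeta=\infty.\label{e.trans}
\end{gather}
For fixed $y$, the function $t\mapsto\Gamma_t(y)$ is continuous on the closed interval $[0,T\wedge\zeta]$. So \eqref{e.unif} implies that $\gamma(t)=\lim_{y\downarrow0}g_t^{-1}(W_t+iy)$ exists and is continuous there. By \cite[Theorem~4.1]{RS}, when this limit exists and is continuous, $\gamma$ generates the hulls and each $g_t^{-1}$ extends continuously to $\overline\H$. Finally, \eqref{e.trans} gives $\gamma(t)\to\infty$.

Suppose first that the configuration is not critical. Along $\Gamma_t$ the charge has the form $q_t(W_t,y)=\rho_S+4-\kappa/2$, which is never $0$. So \eqref{e.unif} and \eqref{e.trans} follow from Lemmas~\ref{l.length} and~\ref{l.thin}(a).

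Next, suppose that it is critical. Let $a_k\downarrow0$, $a_k\le t_k<T\wedge\zeta$ and $y_k\le\sqrt{a_k}$. Put $u_k=t_k-a_k$ and $R_k=R(u_k,t_k)$, and let $v_k$ be given by Lemma~\ref{l.record}. Set
\[
p_k=\Gamma_{t_k}(y_k),\qquad p_k'=\Pi_{v_k}(p_k)=\Gamma_{v_k}(y_k'),\qquad p_k''=\Pi_{u_k}(p_k')=\Gamma_{u_k}(y_k'').
\]
By \eqref{e.R}, $y_k',y_k''\le CR_k\to0$. By Lemma~\ref{l.record}, $y_k''\ge R_k/C$. Two applications of Lemma~\ref{l.proj} give $|p_k-p_k'|\to0$ and $|p_k'-p_k''|\to0$. Lemma~\ref{l.thin}(a) and Koebe's estimates give $|p_k''-\Gamma_{u_k}(R_k)|\to0$. Since $\Gamma_{u_k}(R_k)$ does not depend on $y_k$, the diameter of $\Gamma_t((0,\sqrt a\,])$ tends to $0$ with $a$, uniformly for $a\le t<T\wedge\zeta$. For $t<a$ the same follows directly from \eqref{e.R}. This proves \eqref{e.unif}.

For \eqref{e.trans}, let $t_k\to\infty$, let $y_k>0$ be arbitrary, and let $v_k$ be given by Lemma~\ref{l.record} with $u=0$. Since $R(0,v_k)=R(0,t_k)\to\infty$, we have $v_k\to\infty$. By Lemma~\ref{l.proj} the distance from $p_k$ to $\Gamma_{v_k}$ tends to $0$. By Lemma~\ref{l.record} all of $\Gamma_{v_k}$ tends to $\chi^{-1}(\infty)$. This finishes the chordal case.

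Now let $X=\D$. Cut time into successive intervals, each ending when $W$ has moved by a small constant $c_3$, when time $c_3$ has elapsed, or at $\zeta$. By Lemma~\ref{l.tight}, finitely many of them cover $[0,T\wedge\zeta]$. Restart the process at the beginning $u$ of one such interval, and add a force point at $0$ to make the total weight $\kappa-6$. Apply Theorem~\ref{t.coord} with a map to $\H$ sending the point opposite $e^{iW_u}$ to $\infty$. During the interval the new hull stays near $e^{iW_u}$, so the chordal time is bounded and the added force point exerts a bounded drift. Girsanov's theorem removes that point, and the chordal case applies to the others. Thus each piece is generated by a continuous path, endpoint included. Inductively each $g_u^{-1}$ extends continuously to $\overline\D$, so the pieces join into one path.
\end{proof}

\begin{remark}\label{r.open}
Theorem~\ref{t.coord} has no exceptional weights, but Theorem~\ref{t.path} does. For a resonant chordal configuration, Corollary~\ref{c.one} and the Girsanov reduction of Section~\ref{s.def} still give a continuous path strictly before the end of the first stage. We do not know whether the path always has a limit there. The obstacle is that a group of weight $-2$ travelling with $W$ cancels the contribution of $W$, both in Lemma~\ref{l.tight} and in the charge.
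\end{remark}

\end{document}
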